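# A doping-independent incoherent part of the spin-wave polarization operator in the $t$-$J$ model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The incoherent part of the spin-wave polarization operator is usually taken to vanish with the hole concentration $\delta$. We show that it contains a term independent of $\delta$, which comes from states with two particle-hole pairs. This term is calculated in closed form, at leading order in the coupling, for any mass anisotropy. We also find the complete two-loop $\delta\ln\delta$ term and its frequency dependence. At $t/J=3$ its static value is 3.2 times the published one. It gives a spin-wave damping, linear in doping and momentum, whose coefficient is exact in terms of the single-hole coupling constant.

keywords: doped antiferromagnet, spin stiffness, spin-wave damping.

## I. Introduction

Mobile holes soften the spin-waves of a two-dimensional antiferromagnet and can destroy its Néel order [1]. Both effects are governed by the spin-wave polarization operator. Its coherent part describes the creation of one particle-hole pair, and it reduces the static spin stiffness by a fraction $\lambda$ which is independent of $\delta$. The remainder is called the incoherent part. Murray and Sushkov [2] calculated it for noninteracting quasiholes. They found it proportional to $\delta\ln(1/\delta)$ and below 10% of the coherent part for $\delta\le0.2$.

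Other calculations, both early [3] and recent [4–6], are based on a loop of dressed hole Green's functions, evaluated numerically or with a model spectral function. The analytical estimates in refs. [4,5] give an incoherent part proportional to $\delta$. The first order in the hole-hole interaction was included for the static response of the spiral state in ref. [7].

In this work we calculate the leading small-$\delta$ behavior of the incoherent part at two and at three loops, with all vertex corrections. The two-loop result corrects and completes that of ref. [2]. The three-loop result does not vanish with $\delta$, so at weak coupling and small doping it is the larger of the two.

The mechanism is known in Fermi-liquid theory: the response of a nonconserved quantity has a multipair part even at zero momentum [8]. It has been studied for tensor forces in nuclear matter [9]. To our knowledge its contribution to the spin-wave spectrum of a doped antiferromagnet has not been calculated.

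## II. Hamiltonian

We consider the square lattice $t$-$J$ model at zero temperature,

$$H=-t\sum_{\langle ij\rangle\sigma}(c^\dagger_{i\sigma}c_{j\sigma}+{\rm H.c.})+J\sum_{\langle ij\rangle}{\bf S}_i\cdot{\bf S}_j, \tag{1}$$

with double occupancy excluded. The units are fixed by $J=1$ and unit lattice spacing, and $\int_k$ means $\int d^2k/(2\pi)^2$.

We use the same single-hole properties as ref. [2]. A dressed hole is a fermion with pseudospin (sublattice index) $1/2$. It lives in one of two pockets $\alpha=1,2$ centered at $(\pi/2,\pm\pi/2)$. Let $k_\alpha$ and $\partial_\alpha$ be the components along $(1,\pm1)/\sqrt2$. In the first pocket

$$\epsilon_{\bf p}=\tfrac12(\beta_1p_1^2+\beta_2p_2^2),\qquad \beta_1\ge\beta_2,$$

and in the second $p_1$ and $p_2$ are interchanged. We define

$$\beta=\sqrt{\beta_1\beta_2},\quad \eta=\frac{\beta_1-\beta_2}{\beta_1+\beta_2},\quad \mu=\sqrt{1-\eta^2},\quad p_F^2=\pi\delta,\quad \epsilon_F=\tfrac12\beta p_F^2 . \tag{2}$$

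The long-wavelength dynamics is fixed by spin rotation symmetry [1,10,11]. With the Néel vector written as $(\cos\phi\cos\theta,\cos\phi\sin\theta,\sin\phi)$, the Lagrangian is

$${\cal L}=\frac\rho2\left[\frac{\dot\phi^2}{c^2}-(\nabla\phi)^2+\cos^2\!\phi\left(\frac{\dot\theta^2}{c^2}-(\nabla\theta)^2\right)\right]+\sum_\alpha\psi^\dagger_\alpha(i\partial_t-h_\alpha)\psi_\alpha, \tag{3}$$

where the Hamiltonian of a hole is

$$h_\alpha=\epsilon_\alpha\!\left(-i\nabla-\tfrac12\sigma_z\sin\phi\,\nabla\theta\right)-\tfrac12\sigma_z\sin\phi\,\dot\theta+g\left(\sigma_x\cos\phi\,\partial_\alpha\theta+\sigma_y\partial_\alpha\phi\right). \tag{4}$$

Here $\rho$ and $c$ are the stiffness and the spin-wave velocity of the undoped system, and $g\equiv fc/2$ is the renormalized coupling of one hole. Symmetry allows no other hole-spin-wave vertex with one derivative [10].

The effective Hamiltonian of ref. [2] follows at long wavelengths if we keep only the one-spin-wave vertex and put $\rho=1/4$, $c=\sqrt2$. The parameters used there for $t=3$ are $f=1.8$, $\beta_1=1.95$ and $\beta_1/\beta_2=7$. As in that work we omit the contact hole-hole interaction. Its effect is discussed in Sec. III D.

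At fixed $f$, $c$ and $\beta_{1,2}$, each additional loop brings a factor $1/\rho$. The corresponding dimensionless parameter is

$$\lambda=\frac{g^2}{\pi\beta\rho}. \tag{5}$$

## III. Polarization Operator

### A. Coherent and incoherent parts

We define the polarization operator $\Pi$ through the Green's function of $\theta$,

$$D^{-1}(\omega,{\bf q})=\rho\,(q^2-\omega^2/c^2)+\Pi(\omega,{\bf q}). \tag{6}$$

Since $\theta$ is an angle of spin rotation, the coefficient of $q^2$ in $\Pi$ is the correction to the stiffness. In the normalization of ref. [2] the operator is $P=c\Pi/(2\rho q)$.

One loop gives $\Pi_{coh}=-2g^2\sum_\alpha q_\alpha^2\chi_\alpha$, where $\chi_\alpha$ is the Lindhard function for one pseudospin projection. Its static value is $1/(2\pi\beta)$, so

$$\Pi_{coh}(0,{\bf q})=-\lambda\rho q^2,\qquad q\ll p_F. \tag{7}$$

For $\omega\gg v_Fq$ the contribution of single pairs is suppressed by $(v_Fq/\omega)^2$. The incoherent part does not depend on the order of the limits $\omega\to0$ and $q\to0$ [8]. It can therefore be found as what remains of $\Pi$ in the window

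$$v_Fq\ll\omega\ll\epsilon_F, \tag{8}$$

where the quasiparticle occupation numbers $n_{\bf p}$ do not respond. A real long spin-wave lies in this window, because $v_F/c\sim\sqrt\delta$.

### B. Two loops

We calculate the two-loop term in two ways, which cover different frequencies.

The first way uses the energy in a uniform twist $\theta={\bf Q}\cdot{\bf r}-\Omega t$ at fixed $n_{\bf p}$. Its part of second order in ${\bf Q}$ and $\Omega$ is $\frac12\Pi_{incoh}(\Omega,{\bf Q})$. According to (3) and (4), the twist has three effects:

- It shifts the energy of a hole with $\sigma_x=s=\pm1$ by $sgQ_\alpha$.
- It changes the spectrum of $\phi$ to $\omega_k^2=c^2(k^2-Q^2)+\Omega^2$.
- It adds the vertex $\frac12\sigma_z\phi\,(\Omega-{\bf v}\cdot{\bf Q})$, where ${\bf v}$ is the mean of the initial and final hole velocities.

Emission of a $\phi$ quantum reverses $s$. Second order perturbation theory gives

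$$E=-\frac{c^2}{2\rho}\sum_{\alpha,s}\int_p\int_k\frac{\left[gk_\alpha-\frac s2(\Omega-{\bf v}\cdot{\bf Q})\right]^2 n_{\bf p}(1-n_{\bf p-k})}{\omega_k\,(\omega_k+\epsilon_{\bf p-k}-\epsilon_{\bf p}-2sgQ_\alpha)}. \tag{9}$$

The other terms of order $1/\rho$ contain no logarithm. Exchange of a $\theta$ quantum conserves $s$ and is independent of the twist. The vertex $Q_\alpha\sigma_x\phi^2$ cancels in the sum over $s$. The vertex $Q^2\phi^2$ gives an infrared-convergent term of order $\delta$.

Now expand (9) to second order in the twist. Terms containing ${\bf v}$ or the recoil energy have an extra factor of $k$ or $p_F$ and contribute only $O(\delta)$. The term proportional to $\Omega Q_\alpha$ is odd in ${\bf k}$. We are left with

$$\Pi^{(2)}=-\frac{\delta}{8\rho}\sum_\alpha\int_k\frac{S_\alpha({\bf k})}{k^2}\left\{\left[f^4c^2q_\alpha^2+f^2(c^2q^2-\omega^2)\right]\frac{k_\alpha^2}{k^2}+\omega^2\right\}, \tag{10}$$

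where $S_\alpha({\bf k})=(4/\delta)\int_pn_{\bf p}(1-n_{\bf p-k})$ is the structure factor of a pocket. It is of order $k/p_F$ at small $k$ and equals 1 for $k\gg p_F$. Hence, with logarithmic accuracy,

$$\Pi^{(2)}=-\frac{\delta\ln(1/\delta)}{64\pi\rho}\left[(f^4+2f^2)\,c^2q^2+(4-2f^2)\,\omega^2\right]. \tag{11}$$

Only the $f^4$ term was considered in ref. [2], and ours is twice as large. The self-energy can be inserted in either line of the hole loop, while eq. (15) of ref. [2] contains one insertion.

The other terms of (11) come from the nonlinear vertices required by rotational symmetry. The $f^2$ terms change the stiffness and the transverse susceptibility by the same factor. They are the counterpart, for mobile holes, of the logarithmic renormalization by frozen classical dipoles [12]. The term $4\omega^2$ corresponds to the logarithmic susceptibility of a vacancy [13].

The second calculation applies for $\epsilon_F\ll\omega\ll1$ and $q\lesssim\omega/c$, where the holes can be regarded as being at rest. Take a classical wave $\theta\propto\cos({\bf q}\cdot{\bf r}-\omega t)$ and substitute $\psi_\alpha\to e^{-i\sigma_x\xi/2}\psi_\alpha$ with $\xi=-2gq_\alpha\theta/\omega$. This removes the term $g\sigma_x\partial_\alpha\theta$. To second order in $\theta$ the coupling to $\phi$ becomes

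$$g\left(1-\tfrac12\xi^2\right)\sigma_y\partial_\alpha\phi-\sigma_z\left(g\xi\,\partial_\alpha\phi+\tfrac12\dot\theta\phi\right), \tag{12}$$

apart from a term proportional to $\xi\dot\theta$, whose time average vanishes.

The correlator of the pseudospin densities in a pocket is diagonal and equals $\frac12\delta\,S_\alpha$. Integrating out $\phi$ then gives three contributions. The first is the square of the $\sigma_z$ term. The second is the $\xi^2$ part of the square of the $\sigma_y$ term. The third comes from $\cos^2\phi$ in (3), evaluated with the static dipolar fields of the holes,

$$\langle\phi^2\rangle=\frac{\delta g^2}{2\rho^2}\sum_\alpha\int_kS_\alpha({\bf k})\frac{k_\alpha^2}{k^4}.$$

Written in this order, they are

$$\begin{aligned}\Pi^{(2)}=-\frac{\delta}{8\rho}\sum_\alpha\int_k\Big[&S_\alpha({\bf k-q})\frac{(\omega-f^2c^2q_\alpha k_\alpha/\omega)^2}{k^2-\omega^2/c^2-i0}-S_\alpha({\bf k})\frac{f^4c^4q_\alpha^2k_\alpha^2}{\omega^2k^2}\\&+S_\alpha({\bf k})f^2(c^2q^2-\omega^2)\frac{k_\alpha^2}{k^4}\Big].\end{aligned} \tag{13}$$

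The quadratic divergences cancel. For $\omega\ll cp_F$ all the logarithms are cut off at $p_F$, and we recover (11).

For $\omega\gg cp_F$ we can put $S_\alpha=1$ in the first two terms. This gives

$$\Pi^{(2)}=-\frac{\delta}{32\pi\rho}\left[(f^4c^2q^2+4\omega^2)\left(\ln\frac c\omega+\frac{i\pi}2\right)+f^2(c^2q^2-\omega^2)\ln\frac1\delta\right], \tag{14}$$

up to real terms without logarithms. For $p_F\ll q\ll1$ the pole of (6) is therefore at

$$\omega=cq\left[1-\frac{c^2(f^4+4)}{64\pi\rho^2}\,\delta\left(\ln\frac1q+{\rm const}+\frac{i\pi}2\right)\right], \tag{15}$$

with a real constant. For $\rho=1/4$ and $c=\sqrt2$ the damping is $-{\rm Im}\,\omega=(1+f^4/4)\,\delta\,cq$. At $f=0$, eq. (15) reproduces the known logarithmic shift and damping due to static vacancies [14].

The result (15) does not require weak coupling. The part of $\Pi$ linear in $\delta$ is the forward scattering amplitude on one hole, to which Weinberg's power counting [15] applies. Each loop gives $q^3$, each spin-wave line $q^{-2}$, and each hole line $q^{-1}$. Power divergences are absorbed in the physical constants. Up to logarithms, a diagram with $l$ loops is then of order $q^m$, where

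$$m=1+l+\sum_{\rm hole\ vertices}(d-1)+\sum_{\rm spin\text{-}wave\ vertices}(d-2).$$

Here $d$ is the number of derivatives in a vertex, and recoil counts as a hole vertex with $d=2$.

The amplitude with $m=1$ is proportional to $\sigma_z$ and averages to zero. At $m=2$ there are the diagrams just calculated, and tree diagrams, which have no logarithm and no imaginary part. Thus, for unbound holes, the logarithm and the damping in (15) are exact at any $t/J$ in the limit $\delta\to0$ followed by $q\to0$.

### C. Three loops

We now look for a term which does not vanish with $\delta$. For momenta of order $p_F$ and frequencies of order $\epsilon_F$, the fields scale as $\psi\sim\theta\sim\phi\sim p_F$. The quadratic gradient energy, the free hole terms and the one-spin-wave vertex in (3) are of order $p_F^4$. All other terms, including $\dot\theta^2$ and $\dot\phi^2$, are of order $p_F^6$ or smaller. Loops with frequencies of order $ck$ renormalize the constants or carry positive powers of $p_F$, as (11) does.

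At order $\delta^0$, therefore, the holes $i$ and $j$ interact through instantaneous spin-wave exchange [7,10]:

$$V_{ij}({\bf k})=-\frac{g^2}{\rho}\frac{k_{\alpha_i}k_{\alpha_j}}{k^2}\left(\sigma_x^i\sigma_x^j+\sigma_y^i\sigma_y^j\right). \tag{16}$$

A long external wave couples to $O=g\sum_iq_{\alpha_i}\sigma_x^i$. This operator commutes with the kinetic energy, but not with $V=\sum_{i<j}V_{ij}$. Hence $O_{n0}=[V,O]_{n0}/E_n$ for a state with excitation energy $E_n$. Per unit area,

$$\Pi^{(3)}(\omega,{\bf q})=-2\sum_n\frac{|[V,O]_{n0}|^2}{E_n\,(E_n^2-\omega^2-i0)}. \tag{17}$$

The numerator is already of second order in $V$, so we may use free states. Single pairs of zero total momentum are forbidden by the Pauli principle. Only the transitions $({\bf p},{\bf p}')\to({\bf p+k},{\bf p}'-{\bf k})$ remain.

The pseudospin factor of the commutator is

$$-2ig\left(q_{\alpha_i}\sigma_z^i\sigma_y^j+q_{\alpha_j}\sigma_y^i\sigma_z^j\right).$$

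The trace of its squared modulus is $16g^2(q_{\alpha_i}^2+q_{\alpha_j}^2)$.

Holes from different pockets have no exchange amplitude. For holes from the same pocket this factor annihilates the singlet. The exchange amplitude, with momentum transfer ${\bf k}'={\bf p+k}-{\bf p}'$, is then simply subtracted from the direct one. The sum over states carries a factor $1/4$ for identical particles.

Using $g^6/\rho^2=\pi^3\beta^3\lambda^3\rho$, we obtain for $\omega\ll\epsilon_F$

$$\Pi^{(3)}=-C\lambda^3\rho q^2,\qquad C=C_{12}+C_{11}, \tag{18}$$

$$C_{12}=32\pi^3\left\langle\frac{k_1^2k_2^2}{k^4}\right\rangle_{12},\qquad C_{11}=16\pi^3\left\langle\left(\frac{k_1^2}{k^2}-\frac{k_1'^2}{k'^2}\right)^2\right\rangle_{11}. \tag{19}$$

The subscripts give the pockets of ${\bf p}$ and ${\bf p}'$, and

$$\langle W\rangle=\beta^3\int_p\int_{p'}\int_k\frac{n_{\bf p}(1-n_{\bf p+k})\,n_{{\bf p}'}(1-n_{{\bf p}'-{\bf k}})}{\Delta^3}\,W, \tag{20}$$

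where $\Delta$ is the energy of the two pairs. The six momentum integrations give $p_F^6$, and so does $\Delta^3$. Therefore $C$ is independent of the hole concentration. We now evaluate it, setting $\beta=p_F=1$.

*Holes from different pockets.* Let $\varphi$ be the angle between ${\bf k}$ and axis 1. Each pocket is made circular by an area-preserving rescaling. The two rescalings turn ${\bf k}$ into vectors of length $ak$ and $bk$, with

$$a^2=(1+\eta\cos2\varphi)/\mu,\qquad b^2=(1-\eta\cos2\varphi)/\mu.$$

For a circular pocket the Fourier transform of $\int_pn_{\bf p}(1-n_{\bf p+k})e^{-|\tau|(\epsilon_{\bf p+k}-\epsilon_{\bf p})}$ is the Lindhard function

$$\chi(k,i\nu)=\frac{w(z)+w(\bar z)}{2\pi k},\qquad w(z)=z-\sqrt{z^2-1},\qquad z=\frac k2+\frac{i\nu}k. \tag{21}$$

Since $\Delta^{-3}=\frac14\int d\tau\,\tau^2e^{-|\tau|\Delta}$, Parseval's theorem turns (20) into the average over $\varphi$ of $W\,I(a,b)$, where

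$$I(a,b)=\frac14\int\frac{k\,dk}{2\pi}\int\frac{d\nu}{2\pi}\,\partial_\nu\chi(ak,i\nu)\,\partial_\nu\chi(bk,i\nu).$$

Put $\nu=k^2y/2$, $\zeta_a=a+iy/a$ and $z_a=k\zeta_a/2$, and similarly for $b$. Then

$$I=-\frac1{128\pi^4a^2b^2}\int dy\int\frac{dk}k\,[w'(z_a)-w'(\bar z_a)][w'(z_b)-w'(\bar z_b)].$$

Here $1-w'=(1-z^{-2})^{-1/2}$. With $x=4/k^2$, each of the four products gives an integral of the form

$$\int_{x_0}^\infty\frac{dx}{2x\sqrt{(1+Ax)(1+Bx)}}=\ln\frac{2}{\sqrt{x_0}}-\ln(\sqrt A+\sqrt B),\qquad x_0\to0.$$

For $y>0$ the roots with positive real part are $i/\zeta$ and $-i/\bar\zeta$. The cutoff $x_0$ cancels, and we find

$$I=\frac1{128\pi^4a^2b^2}\int_{-\infty}^\infty dy\,\ln\frac{|\zeta_a+\zeta_b|^2}{|\zeta_a-\bar\zeta_b|^2}=\frac1{32\pi^3(a+b)\max(a,b)}. \tag{22}$$

In the last step we used $\int dy\ln[(y^2+y_1^2)/(y^2+y_2^2)]=2\pi(y_1-y_2)$, with $y_1=ab$ and $y_2=ab|a-b|/(a+b)$.

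In terms of $x=\cos2\varphi$ the angular average becomes

$$C_{12}=\frac{\mu}{4\pi\eta}\int_0^1\frac{dx}x\sqrt{1-x^2}\left[\frac{\eta x}{\sqrt{1-\eta^2x^2}}+1-\frac1{\sqrt{1-\eta^2x^2}}\right].$$

The first term gives complete elliptic integrals of modulus $\eta$. The integral of the other two, expanded in $\eta$, is $-\sum_{m\ge1}\eta^{2m}/[2m(2m+1)]$. Thus

$$C_{12}=\frac{\mu}{4\pi\eta^2}\left[{\rm E}(\eta)-\mu^2{\rm K}(\eta)+{\rm artanh}\,\eta-\eta(1-\ln\mu)\right]. \tag{23}$$

*Holes from the same pocket.* After the pocket is made circular, $\Delta={\bf k}\cdot{\bf k}'$. The measure in (20) is invariant under rotations. We may therefore average $W$ over rotations at a fixed angle $\gamma$ between ${\bf k}$ and ${\bf k}'$.

If $\varphi$ is the polar angle of the rescaled vector, the original $k_1^2/k^2$ equals

$$\frac12+\frac12{\rm Re}\,\frac{e^{2i\varphi}-r}{1-re^{2i\varphi}},\qquad r=\frac{\sqrt{\beta_1}-\sqrt{\beta_2}}{\sqrt{\beta_1}+\sqrt{\beta_2}}.$$

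Its Fourier series is geometric, and $\mu=(1-r^2)/(1+r^2)$. The average is

$$\overline W(\gamma)=\frac{(1-r^2)^2}4\sum_{m\ge1}r^{2m-2}(1-\cos2m\gamma)=\frac{\mu}{2(1+\mu^2\cot^2\gamma)}. \tag{24}$$

It remains to find the weight of $\gamma$. Measure momenta in units of $k'$, so that $k'=1$ and $k=x$. The initial momenta are ${\bf P}\pm{\bf A}$ and the final ones are ${\bf P}\pm{\bf B}$, with ${\bf A}=({\bf k}'-{\bf k})/2$ and ${\bf B}=({\bf k}'+{\bf k})/2$. The integral over the original $k'$ becomes $\int dR/R$ over the radius of the Fermi circle. This gives

$$\langle W\rangle_{11}=\frac{2}{(2\pi)^5}\int_0^{\pi/2}\frac{\overline W\,d\gamma}{\cos^3\gamma}\int_0^\infty\frac{dx}{x^2}\,\Phi,\qquad \Phi=\int d^2P\,\ln\frac{\min|{\bf P}\pm{\bf B}|}{\max|{\bf P}\pm{\bf A}|}. \tag{25}$$

The last integral runs over the region where the logarithm is positive.

Consider the parallelogram with vertices $\pm{\bf A},\pm{\bf B}$. The region is bounded by the perpendicular bisectors of its four sides. The minimum and the maximum switch on the bisectors of its two diagonals. In each piece we apply Gauss's theorem to $\ln R=\nabla\cdot[{\bf R}(2\ln R-1)/4]$, with ${\bf R}$ measured from the relevant vertex. The terms without a logarithm are equal areas and cancel. The rest is

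$$\Phi=\sum\pm\frac d2\int\ln R\,dl=\sum\pm\frac d2\left[l(\ln R-1)+\frac d2\arctan\frac{2l}d\right].$$

The sum is over the two diagonals ($+$) and the four sides ($-$). Here $d$ is the length of the segment, $l$ is the coordinate along its bisector, and $R^2=l^2+d^2/4$.

The bracket is taken between the circumcenters of the two triangles of vertices that contain the segment. There $R$ equals $A/\sin\gamma$ or $B/\sin\gamma$. Also $l=\frac d2\cot\vartheta$, measured toward the third vertex, where $\vartheta$ is the angle at that vertex. For any triangle $\sum d^2\cot\vartheta$ is four times the area, so the first terms add up to $-x\sin\gamma\,\ln(B/A)$.

Let $x<1$, $\zeta=xe^{i\gamma}$ and $\kappa=-\arg(1-\zeta^2)$. The arctangent changes by $\pi-2\gamma$ for each diagonal, by $\kappa$ for the sides of length $x$, and by $\pi-2\gamma-\kappa$ for the sides of length 1. Therefore

$$\Phi=\frac{x^2}2(\pi-2\gamma)+\frac{1-x^2}2\,\kappa-x\sin\gamma\,\ln\left|\frac{1+\zeta}{1-\zeta}\right|. \tag{26}$$

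By the symmetry ${\bf k}\leftrightarrow{\bf k}'$, the range $x>1$ contributes as much as $x<1$. Expanding (26) in powers of $x$, we get

$$\begin{aligned}\int_0^\infty\frac{dx}{x^2}\Phi&=\pi-2\gamma+\sum_{m\ge1}\frac{2\sin2m\gamma}{m(4m^2-1)}-4\sin\gamma\sum_{m\ {\rm odd}}\frac{\cos m\gamma}{m^2}\\&=\pi\left[\cos\gamma-\left(\frac\pi2-\gamma\right)\sin\gamma\right].\end{aligned}$$

With $y=\cot\gamma$, eq. (25) becomes

$$\langle W\rangle_{11}=\frac1{16\pi^4}\int_0^\infty dy\,\frac{y-\arctan y}{y^3}\,\overline W. \tag{27}$$

For $\overline W=1$ this gives $1/(64\pi^3)$. The independently derived eq. (22) gives the same value at $a=b=1$.

Finally we insert (24) and write $(y-\arctan y)/y^3=\int_0^1x^2dx/(1+x^2y^2)$. Integration over $y$ yields

$$C_{11}=\frac\mu4\int_0^1\frac{x^2dx}{x+\mu}=\frac\mu8\left[1-2\mu+2\mu^2\ln\left(1+\frac1\mu\right)\right]. \tag{28}$$

Equations (23) and (28) determine $C$ for any anisotropy. In particular,

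$$C=\frac{4\ln2-1}{16}\approx0.111\quad(\beta_1=\beta_2),\qquad C\approx0.037+0.040=0.077\quad(\beta_1=7\beta_2). \tag{29}$$

The same states absorb spin-waves. For $\omega\gg\epsilon_F$ the initial momenta are negligible and ${\bf k}'={\bf k}$. Only holes from different pockets then contribute, with $\Delta=(\beta_1+\beta_2)k^2/2$. The imaginary part of (17) gives

$$-\frac{{\rm Im}\,\omega}{\omega}=\frac{\pi\mu}{16}\lambda^3\left(\frac{\epsilon_F}\omega\right)^2. \tag{30}$$

At fixed frequency this is of order $\delta^2$, so it does not affect (15).

### D. Contact interaction and higher orders

A weak contact interaction cannot cancel (18). For two holes in one pocket it acts only in the singlet, which $O$ annihilates. For holes in different pockets its amplitude is independent of momentum. Its interference with $k_1k_2/k^2$ then vanishes under the reflection of all momenta in axis 1. Only its square remains, and this can only increase $|\Pi^{(3)}|$.

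Since (16) does not decrease at large $k$, each further rung of a hole-hole ladder can bring a factor $\lambda\ln(1/\delta)$. Equation (18) is therefore the leading term when $\lambda\ln(1/\delta)\ll1$. At weak coupling this excludes only exponentially small doping, where pairing may set in.

One can also go beyond small $\lambda$. Take $N\gg1$ copies of each circular pocket, with $\lambda=Ng^2/(\pi\beta\rho)<1$ fixed. At leading order in $1/N$ the exchange terms drop out, and the direct terms of (19) give $C=1/(4N)$.

The commutator of $O$ with the Hamiltonian is a product of the $\sigma_z$ density and $\partial_\alpha\phi$, and at this order its correlator factorizes. The $\sigma_z$ density is not screened. The propagator of $\phi$ is $1/[\rho k^2(1-\lambda L)]$ with $L=2\pi\chi$. Hence the integrand of $I(1,1)$ acquires the factor $(1-\lambda L)^{-2}$.

Putting $z=\cosh(u+iv)$ in (21), we have $L=1-\tanh u$ and

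$$k\,dk\,d\nu\,(\partial_\nu L)^2=\frac{2\sin^2v\;du\,dv}{\cosh^2u\,(\sinh^2u+\sin^2v)}.$$

Integration over $|v|<\pi/2$ gives $2\pi L\,|dL|$. The $\delta$-independent part is therefore

$$\Pi_{incoh}=-\frac{\lambda^3\rho q^2}{2N}\int_0^1\frac{L\,dL}{(1-\lambda L)^2}=-\frac{\lambda\rho q^2}{2N}\left[\frac\lambda{1-\lambda}+\ln(1-\lambda)\right]. \tag{31}$$

In this limit the effect persists for all $\lambda<1$ and grows as the instability is approached.

## IV. Conclusion

We have calculated the incoherent part of the spin-wave polarization operator at two and three loops. From (7), (11) and (18), its ratio to the one-loop coherent part is

$$\frac{\Pi_{incoh}(0,{\bf q})}{\Pi_{coh}(0,{\bf q})}=C\lambda^2+\frac{(f^2+2)\sqrt{\beta_1\beta_2}}{16\rho}\,\delta\ln\frac1\delta, \tag{32}$$

where $C$ is the sum of (23) and (28). Each term is the leading small-$\delta$ behavior at its own order in $1/\rho$. The first term dominates, and is controlled, for $\delta\ln(1/\delta)\ll\lambda\ll1/\ln(1/\delta)$. Thus small doping alone does not make the incoherent part small.

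This term can be seen in the velocity $c_*$ of spin-waves with $\omega\ll\epsilon_F$, to which the coherent part contributes only at order $\delta$:

$$\frac{c_*^2}{c^2}=1-C\lambda^3-\frac{c^2(f^4+4)}{64\pi\rho^2}\,\delta\ln\frac1\delta. \tag{33}$$

A doping-independent reduction of the static stiffness is known from the one-loop approximation [1,16]. Equation (33) shows that the velocity has such a reduction too.

For the parameters of ref. [2] and $\delta=0.2$, the second term of (32) is 0.31, compared with 0.10 in that work. The first term is formally 0.6 at $\lambda=2.8$, the value used there. It is about 0.1 at $\lambda\approx1$, the estimate for the cuprates in ref. [4]. These numbers are only indicative, because neither $\lambda$ nor $1/\ln(1/\delta)$ is small. We have not calculated the interaction corrections to the coherent part, which would also be needed to locate the instability beyond one loop. The logarithm and the damping in (15) are free of the restriction to small $\lambda$.
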